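\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\GP}{\mathrm{GP}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}
\title{Interaction-dependent geometric potential for a Bose-Einstein condensate on a curved surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how curvature shapes the ground state of a thin Bose-Einstein condensate on any smooth closed surface, without assuming that the repulsive interaction energy is small compared with the transverse level spacing. The resulting two-dimensional Gross-Pitaevskii equation has a geometric potential with two interaction-dependent terms. One generalizes the usual term in the difference of the principal curvatures, and the other is proportional to the Gaussian curvature. We prove that this equation gives the number of atoms per unit area at every point with an error of fourth order in the thickness, while the curvature effects are of second order. The coefficient of the Gaussian curvature changes sign as the interaction grows, and eventually dominates. As a result, on every prolate ellipsoid with perfectly uniform confinement, the poles turn from the least populated points into the most populated ones. Finally, we establish a thin-shell limit for the non-uniform confinement of a bubble trap.
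\end{abstract}

\section{Introduction}

A quantum particle that is squeezed onto a surface with principal curvatures $\kappa_1$ and $\kappa_2$ feels the geometric potential $-\hbar^2(\kappa_1-\kappa_2)^2/8m$~\cite{Jensen,daCosta}. Bubble traps, proposed in~\cite{Zobay} and loaded with ultracold atoms in orbit~\cite{Carollo}, raise the question of what this potential becomes in a Bose-Einstein condensate (BEC). A review of these systems is given in~\cite{Review}.

The closest work to ours is that of de Oliveira and M\'oller~\cite{OM}. By a formal expansion, they reduced the Gross-Pitaevskii (GP) equation to a two-dimensional (2DGP) equation containing the single-particle geometric potential. They concluded that geometry drives the atoms on a prolate ellipsoid towards the equator, and attributed the polar accumulation of bubble traps~\cite{Carollo,Tononi} to non-uniform confinement. Their derivation needs an interaction energy as small as the geometric potential itself. Let $a_s$ be the scattering length, $\sigma_0$ the transverse oscillator length, $N$ the atom number, $|\M|$ the area of the surface and $R$ its curvature scale. Their assumption is that
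\begin{equation}\label{eta}
\eta=4\pi a_s\sigma_0N/|\M|
\end{equation}
is of order $(\sigma_0/R)^2$. For the rubidium parameters suggested in~\cite{Moller}, however, $\eta\simeq5$ and $(\sigma_0/R)^2=0.01$.

Finite values of $\eta$ have long been treated in flat traps~\cite{Salasnich,Mateo}. Variational profiles of adjustable width have been used for curved waveguides~\cite{Sandin} and for surfaces~\cite{Moller}, and the surface equation of~\cite{Moller} retains the single-particle geometric potential. Recently, Beenakker~\cite{Beenakker} computed the curvature correction to the coupling constant on a cylinder, to first order in the interaction. Rigorous reductions of the nonlinear equation exist for flat traps~\cite{Bao} and for curves~\cite{Mehats}. The idea of extracting curvature effects from an exact nonlinear one-dimensional profile appears in the theory of surface superconductivity~\cite{Correggi}.

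In this paper, we show that for any fixed $\eta>0$ the geometric potential is
\begin{equation}\label{intro}
-\frac{\hbar^2}{m}\left[\frac{\alpha(\eta)}{4}(\kappa_1-\kappa_2)^2+\beta(\eta)\,\kappa_1\kappa_2\right],
\end{equation}
where $\alpha$ and $\beta$ are universal functions, given by equation~(\ref{ab}), with $\alpha(0)=1/2$ and $\beta(0)=0$. We prove a pointwise error bound for the corresponding 2DGP equation, which holds uniformly from the regime of~\cite{OM} up to any fixed $\eta$. We then prove that, under uniform confinement, the poles of a thin prolate shell are depleted for $\eta\le1/2$ and enriched for $\eta\ge15$. To our knowledge, the potential~(\ref{intro}), the error bound and this reversal are new.

Sections~\ref{SecMath} and~\ref{SecModel} fix the geometry and the model. The expansion is carried out in section~\ref{SecPert}, and the 2DGP equation is derived and justified in section~\ref{SecRed}. Section~\ref{SecTF} contains its Thomas-Fermi solution, which is applied to an ellipsoid in section~\ref{SecEll}. Section~\ref{SecBubble} treats the bubble trap, and sections~\ref{SecDisc} and~\ref{SecConc} contain the discussion and conclusions. The auxiliary estimates are proved in the appendices.

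\section{Mathematical preliminaries}\label{SecMath}

Let $\M$ be a smooth, compact, connected surface without boundary, embedded in $\mathbb R^3$. Its mean and Gaussian curvatures are $H=(\kappa_1+\kappa_2)/2$ and $K=\kappa_1\kappa_2$. A nearby point is described by its projection $s\in\M$ and its signed distance $x^0$. We choose $R$ such that these Gaussian normal coordinates are regular and one-to-one for $|x^0|<R$, and take $R$ as the unit of length. In the neighbourhood $\mathcal N=\{|x^0|<1/2\}$, the volume element is $J\,dx^0dA$, and
\begin{equation}\label{Lap}
J=1+2Hx^0+K(x^0)^2,\qquad
\Delta=\frac{\partial^2}{\partial(x^0)^2}+\frac{\partial\ln J}{\partial x^0}\frac{\partial}{\partial x^0}+\Delta_{\M(x^0)}.
\end{equation}
Here $\Delta_{\M(x^0)}$ is the Laplace-Beltrami operator of the parallel surface, and $\Delta_\M=\Delta_{\M(0)}$.

Our error bounds rest on a standard comparison principle for the operator
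\begin{equation}\label{GP}
\GP_\mu(\Psi)=-\frac{\eps^2}{2}\Delta\Psi+(U-\mu)\Psi+\Psi^3 .
\end{equation}

\begin{lemma}\label{comp}
Let $\Psi>0$ solve $\GP_\mu(\Psi)=0$ in $\mathbb R^3$ and vanish at infinity. Let $\Theta\in C^2(\mathbb R^3)$ be constant outside a bounded set. If $\Theta>0$ and $\GP_\mu(\Theta)\ge0$ everywhere, then $\Psi\le\Theta$. If the constant is negative and $\GP_\mu(\Theta)\le0$ wherever $\Theta>0$, then $\Theta\le\Psi$.
\end{lemma}

\begin{proof}
In the first case, $\Psi/\Theta$ attains a maximum $\lambda$. At that point $\lambda\Theta-\Psi$ has a minimum equal to zero, so $0\le\lambda\GP_\mu(\Theta)-\GP_\mu(\Psi)\le(\lambda-\lambda^3)\Theta^3$. Hence $\lambda\le1$. In the second case, apply the same argument to a positive maximum of $\Theta/\Psi$, if there is one.
\end{proof}

\section{Model}\label{SecModel}

We use the confinement of~\cite{OM}, namely $m[\omega_0+\omega_2(s)]^2(x^0)^2/2$, with $\omega_0$ constant and $\omega_2$ smooth. Set
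\begin{equation}
\sigma_0=\sqrt{\hbar/m\omega_0},\qquad \eps=\sigma_0/R,\qquad x=x^0/\eps .
\end{equation}
We measure energies in units of $\hbar\omega_0$, the frequency $\omega_2$ in units of $\hbar/mR^2$, and $\Psi^2$ in units of $\hbar\omega_0/g_{\rm int}$, where $g_{\rm int}=4\pi\hbar^2a_s/m>0$. The GP equation becomes $\GP_\mu(\Psi)=0$, with
\begin{equation}
U=\tfrac12(1+\eps^2\omega_2)^2x^2\quad\text{in }\mathcal N .
\end{equation}
Outside $\mathcal N$, the potential is any smooth continuation that grows to infinity and satisfies $U\ge c\,\eps^{-2}$ for a fixed $c>0$. The ground state is then a positive solution that vanishes at infinity~\cite{LSY}, and these are the only properties of it that we use.

The quantity of interest is the areal density
\begin{equation}\label{n}
n(s)=\int_{|x|<1/2\eps}J\,\Psi^2\,dx .
\end{equation}
In physical units, $n/(4\pi a_s\sigma_0)$ is the number of atoms per unit area of $\M$. The mean of $n$ over $\M$ is the parameter $\eta$ of equation~(\ref{eta}), where $N$ counts the atoms in $\mathcal N$. We fix an arbitrary $\eta_*>0$ and assume that
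\begin{equation}\label{range}
\eps^3\le\eta\le\eta_* .
\end{equation}
This range contains both $\eta\sim\eps^2$ and $\eta\sim1$. Constants in the error estimates may depend on $\M$, $\omega_2$, $c$ and $\eta_*$, but not on $\eps$ or $\eta$.

\section{Perturbative expansion}\label{SecPert}

In this section, we expand around the exact profile of a flat interacting layer. The steps needed later are the average~(\ref{avg}), the function $k$ of equation~(\ref{k}), the Ansatz~(\ref{ansatz}) and the second-order equation~(\ref{order2}). A prime denotes $\partial/\partial x$.

For $\eta\ge0$, let $f(x)>0$ minimize $\int(f'^2+x^2f^2+\eta f^4)\,dx$ under the constraint $\int f^2dx=1$. By convexity in $f^2$, it is unique. It is an even Schwartz function and satisfies
\begin{equation}\label{flat}
-\tfrac12f''+\tfrac12x^2f+\rho f=\mu_0f,\qquad\rho=\eta f^2 .
\end{equation}
We define $W=-f'/f$ and the linearized operators
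\begin{equation}
L=-\tfrac12\partial_x^2+\tfrac12x^2-\mu_0+3\rho,\qquad
\LL\zeta=\frac{L(f\zeta)}{f}=-\tfrac12\zeta''+W\zeta'+2\rho\zeta .
\end{equation}
The operator $L-2\rho$ is non-negative, has discrete spectrum, and has $f$ as its only zero mode. Thus $L>0$ for $\eta>0$, and $L$ is positive on the functions orthogonal to $f$ for all $\eta\ge0$. Consequently, for every Schwartz function $\xi$, the problem
\begin{equation}\label{border}
L\chi-\lambda f=\xi,\qquad\int f\chi\,dx=0
\end{equation}
has a unique solution $(\chi,\lambda)$. The implicit function theorem, applied in the domains of the powers of $-\partial_x^2+x^2$, shows that $f$, $\mu_0$ and this solution depend smoothly on $\eta\ge0$ in the Schwartz topology. All bounds on them are therefore uniform for $0\le\eta\le\eta_*$.

Let $g=d\mu_0/d\eta$, and define $h$ by $\partial\rho/\partial\eta=f^2h$, so that $fh=f+2\eta\,\partial_\eta f$ and $\int f^2h\,dx=1$. Differentiating equation~(\ref{flat}) with respect to $x$ and to $\eta$ gives
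\begin{equation}\label{Wh}
\LL W=x,\qquad\LL h=2\eta g .
\end{equation}
We introduce the averages
\begin{equation}\label{avg}
\av{\zeta}=\int\zeta\,\frac{\partial\rho}{\partial\eta}\,dx,\qquad\av{\zeta}_0=\int\zeta f^2dx .
\end{equation}
Since $L$ is symmetric and $L(fh)=2\eta gf$, they are related by
\begin{equation}\label{master}
\av{\LL\zeta}=2\eta g\av{\zeta}_0 .
\end{equation}
For $\zeta=1$, this gives $g=\av{f^2}$. Finally, let $k$ be the odd solution of
\begin{equation}\label{k}
\LL k=W
\end{equation}
for which $fk$ is a Schwartz function. In appendix~\ref{AppProfile}, we show that $g$ and $h$ are positive, and that $W$, $k$ and all their derivatives grow at most polynomially. For $\eta=0$, one has $W=k=x$ and $h=1$.

We now consider the Ansatz
\begin{equation}\label{ansatz}
\Phi=\phi(s)F(x,s),\qquad F=f+\eps f_1+\eps^2f_2+\eps^3f_3,\qquad\mu_a=\mu_0+\eps^2\mu_2,
\end{equation}
where $\phi>0$ and $\phi^2=\eta+\eps^2\nu(s)$. In counting orders, we treat $\nu$, $\mu_2$ and $\phi/\sqrt\eta$ as being of order one, which is justified in the next section. From equation~(\ref{Lap}),
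\begin{equation}\label{expanded}
\frac{\GP_{\mu_a}(\Phi)}{\phi}=-\frac{F''}{2}-\frac{J'}{2J}F'+(U-\mu_a)F+(\eta+\eps^2\nu)F^3-\frac{\eps^2}{2\phi}\Delta_{\M(\eps x)}(\phi F),
\end{equation}
with $J'/2J=\eps H-\eps^2(2H^2-K)x+\dots$

The order $\eps^0$ vanishes by equation~(\ref{flat}). The order $\eps$ requires $Lf_1=Hf'$, so we take
\begin{equation}
f_1=-Hkf .
\end{equation}
The order $\eps^2$ then requires
\begin{equation}\label{f2}
\frac{Lf_2}{f}=\mu_2+\frac{\Delta_\M\phi}{2\phi}-\nu f^2-H^2(k'-Wk-2xW+3\rho k^2)-KxW-\omega_2x^2 .
\end{equation}
For $\phi^2$ to be the areal density, the term of order $\eps^2$ in $\int JF^2dx$ must vanish. This means that
\begin{equation}
f_2=\chi-f\left(\tfrac12H^2k^2-2H^2xk+\tfrac12Kx^2\right),\qquad\int f\chi\,dx=0 .
\end{equation}
We insert this into equation~(\ref{f2}) and use the identities
\begin{equation*}
\LL(k^2)=2kW-k'^2-2\rho k^2,\quad\LL(xk)=xW+kW-k',\quad\LL(x^2)=2xW+2\rho x^2-1 .
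\end{equation*}
All terms containing $W$ cancel, and we are left with
\begin{gather}
L\chi=f\left(\mu_2+\frac{\Delta_\M\phi}{2\phi}-\nu f^2-v\right),\label{order2}\\
v=-H^2\left(k'-\tfrac12k'^2-4\rho k^2\right)+K\left(\tfrac12-x^2\rho\right)+\omega_2x^2 .
\end{gather}

\section{Dimensional reduction}\label{SecRed}

In this section, the solvability of equation~(\ref{order2}) leads to the 2DGP equation. The results are equations~(\ref{ab})--(\ref{2DGP}) and theorem~\ref{main}.

Multiplying equation~(\ref{border}) by $fh$ and integrating gives $\lambda=-\int fh\xi\,dx$. Hence equation~(\ref{order2}) has a solution orthogonal to $f$ exactly when $\mu_2+\Delta_\M\phi/2\phi=g\nu+\av v$. Defining
\begin{equation}\label{ab}
\alpha(\eta)=\av{k'-\tfrac12k'^2-4\rho k^2},\qquad\beta(\eta)=\alpha(\eta)+\av{x^2\rho}-\tfrac12,
\end{equation}
and using $H^2-K=(\kappa_1-\kappa_2)^2/4$, we have $\av v=V=V_{\rm geom}+V_{\rm ext}$, where
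\begin{equation}\label{V}
V_{\rm geom}=-\frac{\alpha}{4}(\kappa_1-\kappa_2)^2-\beta K,\qquad V_{\rm ext}=\av{x^2}\,\omega_2 .
\end{equation}
The solvability condition is thus the 2DGP equation
\begin{equation}\label{2DGP}
\left[-\frac12\Delta_\M+V_{\rm geom}+V_{\rm ext}+\frac{g}{\eps^2}(\phi^2-\eta)\right]\phi=\mu_2\phi,\qquad\frac1{|\M|}\int_\M\phi^2dA=\eta,
\end{equation}
in which energies are in units of $\hbar^2/mR^2$. Its coefficients are fixed by the flat one-dimensional problem alone.

Let $(\phi,\mu_2)$ be the positive ground state of equation~(\ref{2DGP}). In appendix~\ref{App2D}, we prove the following bounds, uniformly in the range~(\ref{range}): $\mu_2$ is bounded, $\phi/\sqrt\eta$ is bounded away from zero, and $\phi/\sqrt\eta$ and $\nu$ are bounded together with their derivatives of any fixed order. With this $\phi$, equation~(\ref{order2}) determines an even function $f_2$.

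The operations in equation~(\ref{expanded}) are invariant under $(x,\eps)\to(-x,-\eps)$. Therefore, the order $\eps^3$ reads $Lf_3=\xi$, with $\xi$ an odd Schwartz function of $x$. Since $fh$ is even, it has an odd solution $f_3$. Every remaining term of equation~(\ref{expanded}) is bounded by $\eps^4$ times a rapidly decreasing function of $x$. By parity, the orders $\eps$ and $\eps^3$ of $\int JF^2dx$ also vanish.

Finally, we multiply $\Phi$ by a smooth cutoff in $x^0$, supported in $\mathcal N$ and equal to one for $|x^0|\le1/4$. This produces errors smaller than any power of $\eps$. Let $u=\Phi/\sqrt\eta$, and call $\mathcal C=\{U\le\mu_a+2\}$ the core of the shell; $x$ is bounded there. For small $\eps$, we have obtained
\begin{equation}\label{approx}
|\GP_{\mu_a}(\Phi)|\le C_1\eps^4\sqrt\eta,\qquad|u|\le C_2,\qquad u\ge c_2>0\ \text{ on }\mathcal C,
\end{equation}
as well as $\int J|u|\,dx=O(1)$ and $\int J\Phi^2dx=\phi^2+O(\eps^4)$. These properties suffice to control the exact ground state.

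\begin{theorem}\label{main}
There are constants $C,\eps_0>0$ such that, for $\eps\le\eps_0$, every three-dimensional ground state with $\eps^3\le\eta\le\eta_*$ satisfies
\begin{equation}
\max_{s\in\M}|n(s)-\phi(s)^2|\le C\eps^4,\qquad|\mu-\mu_0-\eps^2\mu_2|\le C\eps^4 .
\end{equation}
\end{theorem}

\begin{proof}
A negative minimum of $\Phi$ must lie outside $\mathcal C$, and at such a point $\GP_{\mu_a}(\Phi)\le2\Phi$. Hence $u\ge-C_1\eps^4/2$ everywhere. For real numbers $T$ and $D$, set
\begin{equation}
\Theta_{T,D}=(1+T\eps^4/\eta)\,\Phi+D\eps^4\sqrt\eta .
\end{equation}
Since $\eps^4/\eta\le\eps$, this function is positive if $D\ge C_1$ and $\eps$ is small. For $T$, $D$ and $M$ in bounded sets, direct substitution gives
\begin{align}
\frac{\GP_{\mu_a+M\eps^4}(\Theta_{T,D})}{\eps^4\sqrt\eta}&=\mathcal R+(2Tu^2-M)u+DZ+O(\eps),\label{barrier}\\
\int_{|x|<1/2\eps}J\max(\Theta_{T,D},0)^2dx&=\phi^2+\eps^4\left[2T\phi^2/\eta+\mathcal E+O(\eps)\right].\label{mass}
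\end{align}
Here $|\mathcal R|\le C_1$, and $|\mathcal E|\le C_3(1+|D|)$ with $C_3$ independent of $T$. The function $Z=U-\mu_a+3\Phi^2$ is bounded on $\mathcal C$ and exceeds $2$ outside it.

We first locate $\mu$. Take $D=C_1+1$. Fix $T>0$ so large that the integral~(\ref{mass}) is everywhere greater than $\phi^2$ for $\Theta_{T,-D}$, and everywhere less than $\phi^2$ for $\Theta_{-T,D}$. Then fix $M\ge2TC_2^2$ so large that $(M-2Tu^2)u\ge C_1+D|Z|+1$ on $\mathcal C$. For small $\eps$, expression~(\ref{barrier}) is negative everywhere for the parameters $(T,-D,M)$, and positive everywhere for $(-T,D,-M)$.

If $\mu\ge\mu_a+M\eps^4$, it follows that $\GP_\mu(\Theta_{T,-D})<0$ wherever $\Theta_{T,-D}>0$. Lemma~\ref{comp} then gives $n>\phi^2$ on all of $\M$. This is impossible, because both functions have mean $\eta$. Likewise, $\mu\le\mu_a-M\eps^4$ would give $\Psi\le\Theta_{-T,D}$ and $n<\phi^2$. Hence $\mu=\mu_a+M'\eps^4$ with $|M'|\le M$.

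We now choose new constants. Take $D=C_1+MC_2+1$, and $T$ so large that $2Tc_2^3\ge D(1+|Z|)$ on $\mathcal C$. Expression~(\ref{barrier}) is positive for $(T,D,M')$ and negative for $(-T,-D,M')$. By lemma~\ref{comp}, $\Theta_{-T,-D}\le\Psi\le\Theta_{T,D}$, and equation~(\ref{mass}) gives the bound on $n$.
\end{proof}

\section{Thomas-Fermi approximation}\label{SecTF}

For $\eta\gg\eps^2$, the Laplacian in equation~(\ref{2DGP}) is a small correction, which we estimate in appendix~\ref{App2D}. Combining that estimate with theorem~\ref{main}, we obtain
\begin{equation}\label{TF}
n(s)=\eta+\frac{\eps^2}{g}\left[\overline V-V(s)\right]+O(\eps^4/\eta),
\end{equation}
where $\overline V$ is the mean of $V$ over $\M$. The transverse kinetic energy is fully included in this formula. The distribution of the atoms is therefore decided by $\alpha$ and $\beta$, whose properties are derived in appendix~\ref{AppCoef}.

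\begin{theorem}\label{coef}
The coefficients~(\ref{ab}) have the following properties.
\begin{enumerate}
\item[(a)] For all $\eta\ge0$, one has $-5/6\le\alpha\le1/2$.
\item[(b)] As $\eta\to0$,
\begin{equation}\label{weak}
\alpha=\frac12-\frac{\eta}{\sqrt{2\pi}}+O(\eta^2),\qquad\beta=-\frac34\frac{\eta}{\sqrt{2\pi}}+O(\eta^2).
\end{equation}
\item[(c)] If $0<\eta\le1/2$, then $\beta<\min(0,\alpha)$.
\item[(d)] If $\eta\ge15$, then $\beta>\max(0,\alpha)$.
\item[(e)] As $\eta\to\infty$, one has $\mu_0\to\infty$ and $\beta=\frac4{15}\mu_0^2+O(\mu_0^{3/2})$.
\end{enumerate}
\end{theorem}

At $\eta=0$ we also have $g=1/\sqrt{2\pi}$ and $\av{x^2}=1/2$. For $\eta\sim\eps^2$, the coefficients of equation~(\ref{2DGP}) thus agree with those of~\cite{OM} up to $O(\eps^2)$, after a constant shift of $\mu_2$. As a second check, insert the curvatures of a unit cylinder into equations~(\ref{V}) and~(\ref{weak}). The term linear in $\eta$ amounts to a relative increase of the coupling by $\eps^2/4$, which is the value found in~\cite{Beenakker}.

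At large $\eta$, the coefficient $\alpha$ stays bounded while $\beta$ diverges. Consider uniform confinement on any surface, and two points with different Gaussian curvatures. The one with the larger $K$ has the higher areal density, provided that $\eta$ is taken large enough and then $\eps$ small enough.

\section{Ellipsoid}\label{SecEll}

Consider an ellipsoid with semi-axes $a$, $a$ and $b$, whose meridian is $(a\sin\varphi,b\cos\varphi)$. Its principal curvatures are
\begin{equation}
\kappa_1=\frac b{a^2}\,t^{1/2},\qquad\kappa_2=\frac b{a^2}\,t^{3/2},\qquad t=\frac{a^2}{a^2\cos^2\varphi+b^2\sin^2\varphi},
\end{equation}
with $t=1$ at the poles and $t=a^2/b^2$ on the equator. The geometric potential is
\begin{equation}
V_{\rm geom}=-\frac{b^2}{a^4}\left[\frac\alpha4\,t(1-t)^2+\beta t^2\right].
\end{equation}
For $\omega_2=0$ and fixed $\eta>0$, equation~(\ref{TF}) gives
\begin{equation}\label{pole}
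n_{\rm pole}-n(\varphi)=\frac{\eps^2b^2}{g\,a^4}(1-t^2)(\beta-\theta\alpha)+O(\eps^4),\qquad\theta=\frac{t(1-t)}{4(1+t)} .
\end{equation}
On a prolate ellipsoid, $0<t<1$ and $0<\theta<1$ away from the poles. Parts (c) and (d) of theorem~\ref{coef} then fix the sign of $\beta-\theta\alpha$, which proves the following result.

\begin{theorem}\label{reversal}
Consider any prolate ellipsoid with uniform confinement, and fix $\eta>0$ and $0<\varphi<\pi$. For all sufficiently small $\eps$,
\begin{equation}
n_{\rm pole}<n(\varphi)\quad\text{if }\eta\le\tfrac12,\qquad\qquad n_{\rm pole}>n(\varphi)\quad\text{if }\eta\ge15 .
\end{equation}
\end{theorem}

The polar depletion predicted in~\cite{OM} thus survives at finite interaction, but it is reversed by adding atoms to the same trap. By continuity, the leading contrast between pole and equator vanishes at some $\eta$ between $1/2$ and $15$.

The Gaussian curvature term also matters for weak interactions. On an oblate ellipsoid $t\ge1$, and $\theta\to0$ uniformly as $b\to a$. For any fixed $\eta\le1/2$, equation~(\ref{pole}) therefore places the maxima of the leading density modulation at the poles of an oblate ellipsoid that is close enough to a sphere. The single-particle potential places them on the equator.

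\section{Ground state and comparison to the bubble trap}\label{SecBubble}

In a bubble trap, the transverse frequency varies over the surface at leading order. It was argued in~\cite{OM} that no two-dimensional wave function then exists in the thin limit, except for the almost spherical shells of~\cite{Biral}. That argument concerns $\eta\sim\eps^2$, where the interaction cannot compete with the variation of the zero-point energy. We now show that the limit exists when the chemical potential exceeds the largest zero-point energy.

Let $U=\eps^{-2}\mathcal U$, where $\mathcal U$ is a fixed smooth function that is positive away from $\M$ and grows to infinity. Suppose that
\begin{equation}
\mathcal U=\tfrac12w(s)^2(x^0)^2+c_3(s)(x^0)^3+c_4(s)(x^0)^4+\dots,\qquad w>0,
\end{equation}
and fix $\mu>\frac12\max w$. The function $\mu_0(\eta)$ increases from $1/2$ to infinity, so the equation $\mu_0(\eta_s)=\mu/w(s)$ defines a smooth function $\eta_s>0$. The local flat solution is $\Psi_0=[w\,\rho(\sqrt w\,x)]^{1/2}$, with $\rho$ evaluated at $\eta_s$. Its linearized operator $L_s=-\frac12\partial_x^2+\frac12w^2x^2-\mu+3\Psi_0^2$ is positive, uniformly in $s$. Thus we can solve
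\begin{align}
L_s\Psi_1&=H\Psi_0'-c_3x^3\Psi_0,\\
L_s\Psi_2&=H\Psi_1'-(2H^2-K)x\Psi_0'-3\Psi_0\Psi_1^2-c_3x^3\Psi_1-c_4x^4\Psi_0+\tfrac12\Delta_\M\Psi_0,
\end{align}
and similarly the equation of order $\eps^3$. Each $\Psi_j$ is a Schwartz function of $x$ with parity $(-1)^j$. After the cutoff, $\Phi=\sum_{j=0}^3\eps^j\Psi_j$ satisfies the bounds~(\ref{approx}), with $\mu_a=\mu$ and $\eta$ replaced by one. The last paragraph of the proof of theorem~\ref{main}, with $M=0$, gives $|\Psi-\Phi|\le C\eps^4$. Integrating $J\Psi^2$ over $x$, where the odd orders cancel, we obtain the following.

\begin{theorem}\label{bubble}
Under the assumptions of this section, uniformly on $\M$,
\begin{equation}\label{nbubble}
n=\sqrt w\,\eta_s+\eps^2\int\left(2\Psi_0\Psi_2+\Psi_1^2+4Hx\Psi_0\Psi_1+Kx^2\Psi_0^2\right)dx+O(\eps^4).
\end{equation}
\end{theorem}

The first term is the local density approximation, in the spirit of the models of~\cite{Mateo,Guo}. The theorem justifies it and supplies the correction due to curvature, anharmonicity and gradients. By equation~(\ref{moments}), its derivative with respect to $w$ at fixed $\mu$ is $-\av{x^2}/(g\sqrt w)<0$.

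The dressed potential of~\cite{Zobay}, measured from its minimum, belongs to this class when the ellipsoid and the ratio of Rabi frequency to detuning are held fixed. For it, $w^2\propto a^2\cos^2\varphi+b^2\sin^2\varphi$. The limiting density therefore covers the whole ellipsoid, and in the prolate case it is largest at the poles, in agreement with~\cite{Tononi}.

\section{Discussion}\label{SecDisc}

There are two separate mechanisms of polar accumulation. In a dressed bubble trap, the variation of the confinement acts at order $\eps^0$ and dominates, as stated in~\cite{OM}. Theorem~\ref{reversal} shows that removing this variation need not remove the polar maximum, since geometry produces one at order $\eps^2$ in a sufficiently dense gas.

The large-$\eta$ limit has a simple interpretation. A layer $|x^0|<\ell$ has the volume $2\ell+\frac23K\ell^3$ per unit area of its middle surface, so it has more room for atoms where $K$ is larger. Accordingly, our statements concern the number of atoms per unit area, and not the value of $\Psi^2$ on $\M$ itself. The dominant geometric effect thus passes from an extrinsic property of the surface to an intrinsic one. It also becomes less sensitive to imperfections of the trap, because $\beta$ grows as $\mu_0^2$, while the coefficient $\av{x^2}$ of $\omega_2$ is at most $\mu_0$.

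Our results hold within the zero-temperature GP theory. The error constants are not explicit, and we do not claim that they are uniform as $\eta_*\to\infty$. The values $1/2$ and $15$ are sufficient bounds. We have neither located the reversal between them nor proved that it happens only once.

\section{Conclusions}\label{SecConc}

We have extended the dimensional reduction of a BEC on a closed surface from $\eta\sim(\sigma_0/R)^2$ to any fixed repulsive interaction, and proved that it gives the areal density up to $O((\sigma_0/R)^4)$. The geometric potential acquires a Gaussian curvature term, whose change of sign reverses the density contrast on a prolate ellipsoid. The same comparison argument gives the thin-shell limit of a fully covered bubble trap.

A numerical solution of the one-dimensional equations~(\ref{flat}) and~(\ref{k}) would locate the reversal precisely. It would also be interesting to find the corresponding curvature corrections to the collective modes.

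\appendix

\section{Properties of the transverse profile}\label{AppProfile}

Let $\eta>0$. The positivity of $L$ implies a maximum principle. If $f\zeta$ is a Schwartz function and $\LL\zeta\ge0$, either on $\mathbb R$ or on $x>0$ with $\zeta(0)=0$, then $\zeta\ge0$ on the same set, strictly unless $\zeta$ vanishes identically there. Since $2\eta g=\int fh\,L(fh)\,dx>0$, equations~(\ref{Wh}) and~(\ref{k}) give $g>0$ and $h>0$, and also $W>0$ and $k>0$ for $x>0$. In particular, $\rho$ decreases for $x>0$. We restrict ourselves to $x\ge0$ in the rest of this appendix.

Let $\mathcal G=\pi^{-1/4}e^{-x^2/2}$. The Wronskian $f'\mathcal G-f\mathcal G'=(x-W)f\mathcal G$ vanishes at zero and at infinity. Its derivative is $(2\rho+1-2\mu_0)f\mathcal G$, which changes sign once, from positive to negative. Hence the Wronskian is non-negative and $f/\mathcal G$ is non-decreasing. As both functions are normalized, we conclude that
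\begin{equation}\label{Wbound}
0\le W\le x,\qquad\rho(0)\le\eta/\sqrt\pi .
\end{equation}

Next, suppose that $f\zeta$ is a Schwartz function, $\zeta(0)=0$, $\zeta\ge0$, and $\LL\zeta$ is non-decreasing. We claim that $\zeta'\ge0$. Indeed,
\begin{equation}\label{flux}
(f^2\zeta')'=2f^2(2\rho\zeta-\LL\zeta).
\end{equation}
On a maximal interval where $\zeta'<0$, the last bracket is non-increasing. It is non-positive at the left end, where $f^2\zeta'$ starts from zero. Thus $f^2\zeta'$ cannot return to zero, either at a finite point or at infinity, which is a contradiction. Applying the claim to $W$ and then to $k$ gives $W'\ge0$ and $k'\ge0$.

Since $\LL x=W+2\rho x$, we have $\LL(x-k)=2\rho x$. Integrating equation~(\ref{flux}) for $\zeta=x-k$ yields
\begin{equation}\label{kbound}
1-k'(x)=\frac4{f(x)^2}\int_x^\infty f^2\rho k\,d\tilde x,\qquad\text{hence}\qquad0\le k'\le1,\quad0\le k\le x .
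\end{equation}
Polynomial bounds on all higher derivatives, uniform for $\eta\le\eta_*$, follow from equations~(\ref{flat}) and~(\ref{k}) in the form
\begin{equation}\label{odes}
W'-W^2=2\mu_0-x^2-2\rho,\qquad k''=2W(k'-1)+4\rho k .
\end{equation}

\section{Uniform estimates for the 2DGP equation}\label{App2D}

Set $\psi=\phi/\sqrt\eta$ and $\Lambda=g\eta/\eps^2$. The function $\psi^2$ has mean one, and
\begin{equation}\label{psi}
-\tfrac12\Delta_\M\psi+V\psi+\Lambda(\psi^2-1)\psi=\mu_2\psi .
\end{equation}
For $0\le\eta\le\eta_*$, the potential $V$ is bounded in every $C^j(\M)$, and $g$ is bounded above and away from zero. We have $\max\psi\ge1\ge\min\psi$. Evaluating equation~(\ref{psi}) at these two extrema gives
\begin{equation}
\min V\le\mu_2\le\max V,\qquad\Lambda|\psi^2-1|\le\max V-\min V .
\end{equation}
Thus $\Delta_\M\psi/\psi$ is uniformly bounded. Harnack's inequality~\cite{GT} then bounds $\max\psi/\min\psi$, so that $\psi$ is bounded above and away from zero.

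The function $y=\Lambda(\psi-1)$ is uniformly bounded and satisfies
\begin{equation}
\left(2-\frac{\Delta_\M}{2\Lambda}\right)y=(\mu_2-V)\left(1+\frac y\Lambda\right)-\frac{3y^2}\Lambda-\frac{y^3}{\Lambda^2}.
\end{equation}
Let $\|\cdot\|_j$ be the $L^2$ Sobolev norm of order $j$ defined by $\Delta_\M$. The inverse of the operator on the left has norm at most $1/2$ for each $j$. Moser's product estimate~\cite{Taylor} gives $\|y^p\|_j\le C\|y\|_{L^\infty}^{p-1}\|y\|_j$ for $p=2,3$. For $\Lambda\ge1$, we obtain $\|y\|_j\le B_j(1+\|y\|_j/\Lambda)$ with a constant $B_j\ge1$. This bounds $\|y\|_j$ for $\Lambda\ge2B_j$. For $\Lambda\le2B_j$, elliptic regularity applied to equation~(\ref{psi}) bounds $\psi$, and hence $y$. By Sobolev embedding, $\psi$, $y$ and $\nu=y(\psi+1)/g$ are uniformly bounded in every $C^j(\M)$.

Finally, equation~(\ref{psi}) can be written as $g\nu=\mu_2-V+\Delta_\M y/(2\Lambda\psi)$. The last term is $O(1/\Lambda)$, and $\nu$ has mean zero. Therefore $g\nu=\overline V-V+O(\eps^2/\eta)$, which is the estimate used in equation~(\ref{TF}).

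\section{Bounds on the coefficients $\alpha$ and $\beta$}\label{AppCoef}

Here we prove theorem~\ref{coef}. By parity, pointwise inequalities need only be checked for $x\ge0$. With $\Gamma=\av{x^2\rho}$, equation~(\ref{ab}) reads
\begin{equation}\label{beta}
\beta=\alpha+\Gamma-\tfrac12=\av{\rho(x^2-4k^2)-\tfrac12(1-k')^2}.
\end{equation}

\emph{Part (a).} The upper bound follows from $k'-k'^2/2\le1/2$. For the lower bound, let $E=\rho k^2-k'^2/4$. Equation~(\ref{odes}) and $\rho'=-2W\rho$ give
\begin{equation}
E'=W\left(k'-\tfrac32k'^2-2E\right)\le W\left(\tfrac16-2E\right).
\end{equation}
Since $E(0)\le0$, we have $E\le1/12$. The function averaged in $\alpha$ equals $k'-\frac32k'^2-4E$. As $0\le k'\le1$, it is at least $-\frac12-\frac13$.

\emph{Part (b).} Since $f$ decreases, equation~(\ref{kbound}) gives $0\le1-k'\le4\int_0^\infty x\rho\,dx=O(\eta)$. Hence $k=x[1+O(\eta)]$ and $\alpha=\frac12-4\Gamma+O(\eta^2)$. It remains to insert $\Gamma=\eta\int x^2\mathcal G^4dx+O(\eta^2)$, where the integral equals $1/(4\sqrt{2\pi})$.

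For the other parts, we need some relations between averages. Set
\begin{equation}
r=\eta g=\av\rho>0,\qquad S=\av{xW},\qquad\tau=\av{W'-W^2}.
\end{equation}
From $\LL W=x$, we have $\LL(xW)=x^2+W^2-W'$ and $\LL(W^2)=2xW-W'^2-2\rho W^2$. Integration by parts gives $\av{xW}_0=1/2$. Equation~(\ref{master}), applied to $x^2$, $xW$ and $W^2$, then yields
\begin{equation}\label{three}
\Gamma=\tfrac12+r\av{x^2}_0-S,\qquad\av{x^2}=r+\tau,\qquad\av{W'^2}\le2S .
\end{equation}
The average of the first equation in~(\ref{odes}) is $\tau=2\mu_0-\av{x^2}-2r$. Consequently,
\begin{equation}\label{moments}
r=\tfrac23(\mu_0-\tau),\qquad\av{x^2}=\mu_0-\tfrac12r<\mu_0 .
\end{equation}
The Cauchy-Schwarz inequality gives $\av{W'}\le\sqrt{2S}$ and $S^2\le\mu_0\av{W^2}$, so that
\begin{equation}\label{tau}
\tau\le\sqrt{2S}-S^2/\mu_0 .
\end{equation}
The energy and virial identities of equation~(\ref{flat}) are $2\mu_0=\av{W^2+x^2+2\rho}_0$ and $\av{x^2-W^2}_0=\frac12\av\rho_0$. They combine into
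\begin{equation}\label{virial}
\av{x^2}_0=\tfrac25\mu_0+\tfrac35\av{W^2}_0,\qquad\mu_0=\tfrac56\av{x^2+\rho}_0+\tfrac16\av{W^2}_0 .
\end{equation}
At fixed $\eta$, the convex functional $\eta^{-1}\int(x^2\rho+\rho^2)\,dx$ is minimized by $\rho=\max(\mu_{\rm TF}-x^2/2,0)$, where $\mu_{\rm TF}^3=9\eta^2/32$. Its minimum is $6\mu_{\rm TF}/5$. Hence
\begin{equation}\label{muTF}
\mu_0\ge(9\eta^2/32)^{1/3}.
\end{equation}

\emph{Part (c).} For $\eta\le1/2$, equation~(\ref{Wbound}) gives $\rho<3/10$ and $W\le x$. For $x>0$, it follows that $\LL(W-\frac58x)=x-\frac58(W+2\rho x)>0$, so $W>\frac58x>2\rho x$. Thus $\LL(k-\frac12x)=\frac12W-\rho x>0$, and $k>x/2$. Equation~(\ref{beta}) now gives $\beta<0$. Moreover, $\mu_0$ is the lowest eigenvalue of $-\frac12\partial_x^2+\frac12x^2+\rho$, so $\mu_0<4/5$. Hence $\Gamma\le\frac3{10}\av{x^2}<\frac12$, which means that $\beta<\alpha$.

\emph{Part (d).} Equations~(\ref{three}), (\ref{moments}) and~(\ref{virial}) give
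\begin{equation}\label{Glow}
\Gamma\ge\tfrac12+\tfrac4{15}\mu_0(\mu_0-\tau)-S .
\end{equation}
We insert the bound~(\ref{tau}), use $\sqrt{2S}\le1+S/2$, and minimize over $S$:
\begin{equation}
\Gamma\ge\tfrac12+\tfrac4{15}(\mu_0^2-\mu_0)-\left(1+\tfrac2{15}\mu_0\right)S+\tfrac4{15}S^2\ge\tfrac14\mu_0^2-\tfrac{31}{60}\mu_0-\tfrac7{16}.
\end{equation}
For $\eta\ge15$, equation~(\ref{muTF}) gives $\mu_0>3.9$, so $\Gamma>1.35>4/3$. Hence $\beta>\alpha+5/6$, and the claim follows from part (a).

\emph{Part (e).} The divergence of $\mu_0$ follows from equation~(\ref{muTF}). Since $W\le x$, we have $S\le\mu_0$ and $\tau\le\sqrt{2\mu_0}$. Equation~(\ref{Glow}) then gives $\Gamma\ge\frac4{15}\mu_0^2-O(\mu_0^{3/2})$.

For the upper bound, we show that $\tau\ge0$. Integration by parts gives $2\tau=\av{hW'-Wh'}_0$, so it suffices that $W/h$ is non-decreasing. If it were not, there would be $\lambda>0$ and $0<x_1<x_2$ such that $\zeta=W-\lambda h$ satisfies $\zeta(0)<0$, $\zeta(x_1)>0$ and $\zeta(x_2)<0$. Let $I_j$ be the maximal interval around $x_j$ on which $\zeta\ne0$. Since $L>0$, we have $\int_{I_j}f^2\zeta\,\LL\zeta\,dx>0$. Thus $\LL\zeta$ is positive somewhere in $I_1$ and negative somewhere in $I_2$. This is impossible, because $\LL\zeta=x-2\lambda r$ is increasing.

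Therefore $r\le2\mu_0/3$. Using $\av{W^2}_0\le\av{xW}_0=1/2$ in equations~(\ref{three}) and~(\ref{virial}), we find $\Gamma\le\frac4{15}\mu_0^2+\frac15\mu_0+\frac12$. Together with part (a), this completes the proof.

\end{document}
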